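\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Compressive Multiplexing at the Optimal Sampling Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The modulated multiplexer of Ahmed and Romberg multiplies $M$ signals of bandwidth $W$ by random signs and samples their sum. They showed that a fixed ensemble of rank $R$ and coherence $\mu^2$ can be recovered from $O(R(W+\mu^2M)\log^3(MW))$ samples. We show that $O(R(M+W))$ samples suffice to recover every ensemble of rank $R$, with no coherence assumption and with exponentially small failure probability. This rate is optimal. The decoder is a sequence of convex programs which choose a time-varying gain together with the signals.

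We also find the rate of plain nuclear-norm minimization. Our upper and lower bounds match whenever $M$ is at least a fixed power of $W$. For $M=W$ and $R=\mu=1$, the worst-case rate of that program is $W\log W/\log\log W$.
\end{abstract}

\section{Introduction}

This paper determines how many samples are needed to separate correlated signals that share one analog-to-digital converter. We study the modulated multiplexer (M-Mux) of \cite{AR}. It has $M$ inputs, each with $W$ Fourier coefficients. Each input is multiplied by its own random $\pm1$ waveform, and the sum of the products is sampled $\Omega$ times. Unrelated inputs would require $MW$ samples. If the inputs are unknown mixtures of $R$ latent signals, their coefficients form a matrix of rank $R$, which has only about $R(M+W)$ degrees of freedom.

The main theorem of \cite{AR} says that nuclear-norm minimization recovers a fixed ensemble, with probability $1-O((MW)^{1-\beta})$, when
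\begin{equation}\label{eq:AR}
\Omega\ge C\beta R(W+\mu^2M)\log^3(MW).
\end{equation}
The coherence $\mu^2\in[1,W/R]$ measures how concentrated the signals are in time. For the most concentrated signals, \eqref{eq:AR} exceeds $MW$. To cover them, Ahmed and Romberg added a random filter to each channel and obtained a rate of $R(M+W)$ times five logarithmic factors.

We will show that exact recovery needs neither the filters, the coherence nor the logarithms. By Theorem~\ref{thm:main}, one draw of the signs with $\Omega\ge CR(M+W)$ serves all ensembles of rank $R$. The decoder is new, and some change of decoder is unavoidable. Theorems~\ref{thm:upper} and~\ref{thm:lower} identify the rate of the original program as
\begin{equation}\label{eq:star}
\Omega_\star=RW+\mu^2RM+\frac{W\log W}{\log\bigl(e+\frac{W\log W}{\mu^2RM}\bigr)}.
\end{equation}

The rest of this section gives the notation, an application and the related work. Section~\ref{sec:results} describes the decoder and states the theorems. Sections~\ref{sec:p1}, \ref{sec:p2} and~\ref{sec:p3} contain the proofs.

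\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_*$ and $\|\cdot\|_\F$ for the nuclear and Frobenius norms. Singular values $\sigma_i$ are listed in decreasing order. The letters $C,c$ denote positive absolute constants that may change from line to line; numbered constants stay fixed.

Time is indexed by $n\in\Z_\Omega$, and $|n-m|$ is the cyclic distance. An \emph{arc} is a set of consecutive indices. The average of $a_n$ over $\Z_\Omega$ is $\av{a_n}$, and its average over a subset $J$ is $\av{a_n}_J$. We put $L=\Omega/W$. The Fej\'er kernel is
\[
F_a(\theta)=\sum_{|\omega|<a}\Bigl(1-\frac{|\omega|}{a}\Bigr)e^{i\omega\theta}=\frac{\sin^2(a\theta/2)}{a\sin^2(\theta/2)}.
\]

\subsection{Example application: Blind deconvolution}
When $R=1$, the samples are the Fourier transform of the circular convolution of an unknown filter of length $W$ with a random encoding of an unknown message of length $M$. This is the problem of \cite{ARR} for time-limited filters, with signs in place of Gaussian code entries. The proof of Theorem~\ref{thm:main} uses only independence, a concentration inequality and a fourth-moment bound, so it also applies to independent real or complex standard Gaussian entries. Hence $O(M+W)$ samples recover every filter and message, up to scale, however uneven the spectrum of the filter is.

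\subsection{Related work}
To our knowledge, \eqref{eq:AR} is the best earlier guarantee for the M-Mux at general rank. In rank one, with Gaussian codes, the convex guarantee of \cite{ARR} has three logarithmic factors and the nonconvex one of \cite{LLSW} has two. Both depend on the coherence. So do the results on demixing \cite{JKS} and on column-wise sketching \cite{NV}. Algebraic arguments give identifiability at the optimal rate for generic codes \cite{LLB,KK}, but no tractable decoder. Superfluous logarithms were recently removed for matrix completion \cite{Yan,Har} and for coded diffraction \cite{HL}. Those results concern other measurement models and a fixed signal.

Several of our ingredients are known. The weight on the channels is a variant of the log-det reweighting of \cite{FHB,MF}. Treating a polynomial multiplier as an unknown recalls the Welch--Berlekamp decoder \cite{WB}, and normalizing by a logarithmic objective recalls \cite{Lew,For}. Lemma~\ref{lem:ball} is a form of the small-ball method \cite{KM}, which Krahmer and St\"oger \cite{KS} applied to blind deconvolution. Lemma~\ref{lem:remez} is a discrete Remez inequality, and Lemma~\ref{lem:local} follows the pattern of Kovrijkine's proof of the Logvinenko--Sereda theorem \cite{Kov}.

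\section{Main results: Sampling theorems for the M-Mux}\label{sec:results}

\subsection{Signal model}
Let $\theta_n=2\pi n/\Omega$ and $z_n=e^{-i\theta_n}$. We identify a matrix $H$, whose columns $H_\omega$ are indexed by consecutive frequencies, with the function $H(z)=\sum_\omega H_\omega z^\omega$, and we write $H[n]=H(z_n)$. If $H$ has at most $\Omega$ columns, then $\av{\|H[n]\|^2}=\|H\|_\F^2$.

The ensemble is a matrix $X\in\C^{M\times W}$ with frequencies $0,\dots,W-1$, and $1\le R\le\min(M,W)$. Thus $X[n]=Xf_n$, where $f_n=(1,z_n,\dots,z_n^{W-1})^\T$. The M-Mux returns
\[
y=\cA(X),\qquad \cA(H)_n=d_n^\T H[n],
\]
where the $d_n$ are independent and uniform on $\{\pm1\}^M$. Up to a factor $\Omega^{-1/2}$, this is the operator of \cite{AR}. Shifting the band only multiplies each $y_n$ by a known phase, so real signals are included. If $X=U\Sigma V^*$ is the reduced SVD of a matrix of rank $R$, its coherence is $R^{-1}\max_n\|V^*f_n\|^2$.

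\subsection{Methodology for signal reconstruction}
The decoder of \cite{AR} is
\begin{equation}\label{eq:nn}
\min_{Y\in\C^{M\times W}}\|Y\|_*\quad\text{subject to}\quad\cA(Y)=y.
\end{equation}
Ours starts from the following observation. Let $p$ be a real trigonometric polynomial of degree less than $W$. The product $pX$ has $W'=3W-2$ frequencies and rank at most $R$, and its samples $p[n]y_n$ are known. The decoder can therefore apply a time-varying gain after the samples have been taken.

Let $K=C_1R$ and $B_0=I$. We assume $y\ne0$; otherwise the output is zero. Round $k=0,1,2,\dots$ has three steps.
\begin{enumerate}
\item With $B=B_k$, let $(p_k,N_k)$ solve the convex program
\begin{equation}\label{eq:gain}
\max_{p,N}\ \av{\log p[n]}\quad\text{subject to}\quad\|BN\|_*\le1,\quad \cA(N)_n=p[n]y_n\ \text{ for all }n.
\end{equation}
Here $p$ is as above with all $p[n]>0$, and $N\in\C^{M\times W'}$ has frequencies $-W<\omega<2W-1$.
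\item Let $X_k$ minimize $\|N_k-p_kY\|_\F$ over $Y\in\C^{M\times W}$.
\item If $\rank N_k\le K$, stop and take all later estimates equal to $X_k$. Otherwise let $\sigma_i,u_i$ be the singular values and left singular vectors of $N_k$. Let $\tau$ be the unique positive solution of $\sum_i\min(\sigma_i,\tau)=K\tau$, and set
\[
B_{k+1}=I-\sum_{\sigma_i>\tau}(1-\tau/\sigma_i)u_iu_i^*.
\]
\end{enumerate}
To finish, let $P_k$ project onto $R$ leading left singular vectors of $X_k$. Put $\alpha=e^{-C_2W}$ and solve
\begin{equation}\label{eq:final}
\min_{Y\in\C^{M\times W}}\|(I-P_k+\alpha P_k)Y\|_*\quad\text{subject to}\quad\cA(Y)=y.
\end{equation}

\subsection{A universal sampling theorem}
\begin{thm}\label{thm:main}
There are absolute constants $C_1,C_2,C,c$ with the following property. If
\[
\Omega\ge CR(M+W),
\]
then with probability at least $1-2e^{-c\Omega}$, every nonzero $X\in\C^{M\times W}$ of rank at most $R$ satisfies
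\begin{equation}\label{eq:rate}
\|X_k-X\|_\F\le\exp\bigl(CW-ck/\sqrt R\bigr)\|X\|_\F\qquad\text{for all }k.
\end{equation}
Moreover, $X$ is the unique solution of \eqref{eq:final} once $k\ge C\sqrt R\,(W+\log\kappa)$, where $\kappa$ is the ratio of the largest to the smallest nonzero singular value of $X$.
\end{thm}

The rate is optimal up to the constant. The matrices of rank $R$ form a manifold of complex dimension $R(M+W-R)\ge R(M+W)/2$, so no smaller number of linear samples can distinguish them all. The decoder does not need to know $\kappa$: on the event of the theorem, $X$ is the only matrix of rank at most $R$ that fits the samples.

The theorem concerns exact samples, and it counts convex programs solved exactly; we do not analyze bit complexity. Unlike the filtered architecture of \cite{AR}, the M-Mux cannot be uniformly stable to noise at this rate. See the end of Section~\ref{sec:p3}.

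\subsection{Sampling theorems for nuclear-norm minimization}
\begin{thm}\label{thm:upper}
Let $X$ have rank $R$ and coherence at most $\mu^2$, where $1\le\mu^2\le W/R$. Let $t\ge1$. If
\begin{equation}\label{eq:hyp}
\Omega\ge C\bigl[(R+t)W+\mu^2R(M+t)\,W^{C/L}\bigr],
\end{equation}
then $X$ is the unique solution of \eqref{eq:nn} with probability at least $1-e^{-t}$. In particular, with a larger constant $C$:
\begin{enumerate}
\item[(a)] for $\beta\ge1$, the rate $\Omega\ge C[R(W+\mu^2M)+\beta W\log(MW)]$ gives probability $1-(MW)^{-\beta}$;
\item[(b)] the rate $\Omega\ge C\Omega_\star$ gives probability $0.99$.
\end{enumerate}
\end{thm}

Part (a) replaces the factor $\log^3(MW)$ in \eqref{eq:AR} by one additive logarithm. Part (b) is sharp.

\begin{thm}\label{thm:lower}
Fix $0<\delta\le1$. There are $c_\delta>0$ and $W_\delta$ such that the following holds when $W\ge W_\delta$, $M\ge W^\delta$ and $1\le\mu^2\le W/(2R)$. If $\Omega\le c_\delta\Omega_\star$, there is a fixed $X$ of rank $R$ and coherence at most $2\mu^2$ which, with probability at least $0.99$, is not a solution of \eqref{eq:nn}.
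\end{thm}

Thus the rate $O(R(W+\mu^2M))$ is false for \eqref{eq:nn}. When $M=W$, two identical constant signals already require order $W\log W/\log\log W$ samples. The cause is a long run of samples on which the two signals cancel.

If $\mu^2RM\le W^{1-\delta}$, then $\Omega_\star=O(RW/\delta)$. The first case in the proof of Theorem~\ref{thm:lower} shows that this is sharp for every $M$. We do not prove a matching lower bound for \eqref{eq:nn} when $M$ is smaller than every power of $W$ and the coherence is nearly maximal.

\section{Proof of Theorem \ref{thm:main}: Universal recovery}\label{sec:p1}

Put $\rho(H)=\sum_{i>2K}\sigma_i(H)$. Then $\rho(H)\le\|E\|_*$ whenever $\rank(H-E)\le2K$. Matrices with $W$ columns are padded with zeros when needed.

We work on the event of Lemma~\ref{lem:kernel}. There, every $H\in\C^{M\times W'}$ with $\cA(H)=0$ satisfies
\begin{equation}\label{eq:most}
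\|H[n]\|\le C_3\,\rho(H)/\sqrt K\quad\text{for at least $95\%$ of the indices }n,
\end{equation}
where $C_3$ does not depend on $K$. The rest of the argument is deterministic.

By Lemma~\ref{lem:remez}, the samples on any half of the indices control all samples up to a factor $40^{W'}$. Hence
\begin{equation}\label{eq:null}
\|H\|_\F\le e^{CW}\rho(H)\qquad\text{whenever }\cA(H)=0.
\end{equation}
The same lemma shows that $|p[n]|\ge40^{-W'}\max_m|p[m]|$ on at least half of the indices. Apply it once more to $Y\in\C^{M\times W}$ on that half, and use $\|(pY)[n]\|\le\sqrt{W'}\|pY\|_\F$. This gives
\begin{equation}\label{eq:product}
\|pY\|_\F\ge e^{-CW}\max_n|p[n]|\;\|Y\|_\F.
\end{equation}

\subsection{The ascent argument}
Every $B=B_k$ satisfies $0\prec B\preceq I$ and $\rank(I-B)\le K$.

\paragraph{A large gain forces a small error.}
Let $(p,N)$ be feasible for \eqref{eq:gain}, and put $H=N-pX$. Then $\cA(H)=0$, and $H-BN=(I-B)N-pX$ has rank at most $2K$. Therefore
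\begin{equation}\label{eq:rho}
\rho(H)\le1,\qquad\|H\|_\F\le e^{CW}.
\end{equation}
Together with \eqref{eq:product}, this shows that the feasible set is bounded. It contains a multiple of $(1,X)$, so the maximum is attained. By \eqref{eq:null} we have $y\ne0$, so $N\ne0$, and scaling gives $\|B_kN_k\|_*=1$.

The definition of $X_k$ gives $\|p_k(X_k-X)\|_\F\le2\|N_k-p_kX\|_\F$. Hence
\begin{equation}\label{eq:error}
\|X_k-X\|_\F\le\exp\bigl(CW-\av{\log p_k[n]}\bigr).
\end{equation}
If $\rank N_k\le K$, then $\rho(H)=0$, so $H=0$ and $X_k=X$.

\paragraph{The optimizer has small numerical rank.}
Now let $(p,N)=(p_k,N_k)$. We claim that, with $c_0=1/288000$,
\begin{equation}\label{eq:numrank}
\|BN\|_\F^2\ge c_0/R.
\end{equation}
Put $s_n=\|BX[n]\|$. Lemma~\ref{lem:gain} provides an admissible gain $q$ with $q[n]s_n\le1$ for all $n$ and $\av{q[n]s_n}=1/3$. Since
\[
\|BqX\|_*\le\sqrt R\,\|BqX\|_\F\le\sqrt R,
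\]
the pair $(q,qX)/\sqrt R$ is feasible. Differentiating the objective at $p$ in the direction of this pair gives $\av{q[n]/p[n]}\le\sqrt R$.

So $q[n]/p[n]\le10\sqrt R$ on at least $9/10$ of the indices. Also $q[n]s_n\ge1/6$ on at least $1/5$ of them. Hence $p[n]s_n\ge1/(60\sqrt R)$ on at least $1/10$ of them.

Choose the integer $C_1\ge\max\{(120C_3)^2,8/c_0\}$. By \eqref{eq:most} and \eqref{eq:rho}, $\|BH[n]\|\le1/(120\sqrt R)$ on at least $19/20$ of the indices. Since $BN[n]=p[n]BX[n]+BH[n]$, we get $\|BN[n]\|\ge1/(120\sqrt R)$ on at least $1/20$ of them. This proves \eqref{eq:numrank}.

\paragraph{Each round increases a potential.}
For invertible $B$ with $\|B\|\le1$, define
\[
\Psi(B;p,N)=\av{\log p[n]}-\log\|BN\|_*+\frac1K\log|\det B|.
\]
This is invariant under scaling $(p,N)$. Step 1 therefore maximizes it over all pairs with $p[n]>0$ and $\cA(N)_n=p[n]y_n$.

Step 3 maximizes it over $B$. To see this, let $\sigma_i$ be the nonzero singular values of $N$, and put $r_i=\sigma_i(BN)/\sigma_i\in(0,1]$. The product $\prod_i r_i$ is the factor by which $B$ changes volume on the range of $N$. By interlacing, it is at least $|\det B|$. Thus
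\[
\log\|BN\|_*-\frac1K\log|\det B|\ \ge\ \log\sum_ir_i\sigma_i-\frac1K\sum_i\log r_i.
\]
The right side is convex in the variables $\log r_i$. At $r_i=\min(1,\tau/\sigma_i)$, its partial derivatives are $\min(\sigma_i,\tau)/(K\tau)-1/K$. These vanish when $r_i<1$ and are nonpositive when $r_i=1$. So this point is the minimum, and $B_{k+1}$ attains it.

Let $P$ project onto the left singular vectors of $B_kN_k$ whose singular values exceed $4/K$, and let $m$ be the sum of those values. Then $\rank P\le Km/4$. The squares of the other singular values sum to at most $4/K$, so \eqref{eq:numrank} gives
\[
m^2\ge c_0/R-4/K\ge c_0/(2R).
\]
Replacing $B_k$ by $(I-P/2)B_k$ increases $\Psi$ by at least
\[
-\log(1-m/2)-\frac m4\log2\ \ge\ \frac m4\ \ge\ \frac c{\sqrt R}.
\]
Steps 3 and 1 do at least as well. Comparison with $(1,X)$ shows that the initial value is at least $-\log\|X\|_*$. Therefore
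\[
\av{\log p_k[n]}\ \ge\ \Psi(B_k;p_k,N_k)\ \ge\ -\log\|X\|_*+ck/\sqrt R.
\]
With \eqref{eq:error} and $\|X\|_*\le\sqrt W\|X\|_\F$, this proves \eqref{eq:rate}.

\subsection{Exact recovery}
For any matrix $Y$ with reduced SVD $U\Sigma V^*$, the subgradient inequality for the nuclear norm reads
\begin{equation}\label{eq:subgrad}
\|Y+H\|_*\ge\|Y\|_*+\|(I-UU^*)H(I-VV^*)\|_*-|\tr(U^*HV)|.
\end{equation}
Put $B=I-P_k+\alpha P_k$. We have $\|(I-P_k)X\|\le2\|X_k-X\|$. So for $k\ge C\sqrt R(W+\log\kappa)$, \eqref{eq:rate} gives $\|(I-P_k)u\|\le\alpha^2\|u\|$ for all $u$ in the range of $X$. For these $u$,
\[
\|B^2u\|\le2\alpha^2\|u\|\le2\alpha\|Bu\|.
\]
If $BX=\tilde U\tilde\Sigma\tilde V^*$ is a reduced SVD, it follows that $\|B\tilde U\|\le2\alpha$.

Let $H\ne0$ satisfy $\cA(H)=0$, and put $E=(I-\tilde U\tilde U^*)BH(I-\tilde V\tilde V^*)$. The matrix $H-E$ has rank at most $3R\le2K$. By \eqref{eq:null} and \eqref{eq:subgrad},
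\[
\|B(X+H)\|_*-\|BX\|_*\ge\bigl(e^{-CW}-2\alpha\sqrt R\bigr)\|H\|_\F.
\]
This is positive when $C_2$ is large enough. \qed

\subsection{Main lemmas for Theorem \ref{thm:main}}
\begin{lem}\label{lem:kernel}
Let $K\ge1$ and $\Omega\ge CK(M+W)$. With probability at least $1-2e^{-c\Omega}$, \eqref{eq:most} holds for every $H\in\C^{M\times W'}$ with $\cA(H)=0$.
\end{lem}

\begin{lem}\label{lem:remez}
Let $J$ be an arc, possibly all of $\Z_\Omega$, and let $J'\subset J$ satisfy $|J'|\ge|J|/2\ge2s$. Every vector polynomial $P$ of degree less than $s$ satisfies $\max_{n\in J}\|P(z_n)\|\le40^s\max_{n\in J'}\|P(z_n)\|$.
\end{lem}

\begin{lem}\label{lem:gain}
Let $Y\in\C^{M\times W}$ be nonzero and $\Omega\ge3W$. There is a positive trigonometric polynomial $q$ of degree less than $W$ with $q[n]\|Y[n]\|\le1$ for all $n$ and $\av{q[n]\|Y[n]\|}=1/3$.
\end{lem}

\begin{lem}\label{lem:ball}
For $n\in J$, let $h_n(\xi)\in\C^M$ have entries that are fixed polynomials of degree at most two in $\xi\in\mathbb R^m$. Suppose $|J|\ge Cm$. With probability at least $1-e^{-c|J|}$, for every $\xi$ at least $98\%$ of the indices $l\in J$ satisfy
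\[
\|h_l(\xi)\|\le2000\,\av{|d_n^\T h_n(\xi)|}_J.
\]
\end{lem}

We also need standard concentration estimates. Let $\D$ be the matrix with rows $d_n^\T$.

\begin{prop}\label{prop:conc}
(a) If $F$ is convex and $\ell$-Lipschitz in the Frobenius norm, then $\Prob\{F(\D)>\E F(\D)+u\}\le e^{-u^2/(8\ell^2)}$.

(b) Let $\cN$ be a seminorm on $\C^\Omega$ with $\cN(x)\le\ell\|x\|$. Let $a$ range over the unit sphere of a fixed $m$-dimensional subspace of $\C^M$. With probability at least $1-e^{-u}$,
\[
\sup_a\cN(\D a)\le2\sup_a\E\cN(\D a)+C\ell\sqrt{m+u}.
\]
In particular, for fixed $Q$ we have $\|Q\D\|\le2\|Q\|_\F+C\|Q\|\sqrt{M+u}$ with that probability.
\end{prop}

Part (a) is \cite[Theorem 6.10]{BLM}, rescaled. Part (b) follows by applying (a) on a $1/2$-net of at most $25^m$ points.

\subsection{Proof of Lemma \ref{lem:kernel}}
For fixed $\lambda\in\{\pm1,\pm i\}^\Omega$, let
\[
G_\lambda=\sup\bigl\{|\av{\lambda_nd_n^\T E[n]}|:\ \rank E\le K,\ \|E\|_\F\le1\bigr\}.
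\]
This is a convex, $\Omega^{-1/2}$-Lipschitz function of $\D$. It is at most $\sqrt K\|Q\D\|$, where $Q=\Omega^{-1}(\lambda_nz_n^\omega)_{\omega,n}$ has $\|Q\|^2=1/\Omega$ and $\|Q\|_\F^2=W'/\Omega$. Proposition~\ref{prop:conc}(b) gives $\E G_\lambda\le C$. By part (a) and a union bound, all $4^\Omega$ of the $G_\lambda$ are at most $C+5$, with probability at least $1-e^{-\Omega}$. Choosing $\lambda$ to match the phases of the samples, we obtain
\begin{equation}\label{eq:l1}
\av{|d_n^\T E[n]|}\le C\|E\|_\F\qquad\text{whenever }\rank E\le K.
\end{equation}

Let $\cA(H)=0$. Write $H=H'+H''$, where $H'$ contains the $3K$ leading terms of the SVD. Split $H''$ into consecutive blocks $E_j$ of $K$ terms. Each $\|E_j\|_\F$ is at most $K^{-1/2}$ times the sum of the preceding $K$ singular values. Hence $\sum_j\|E_j\|_\F\le\rho(H)/\sqrt K$, and \eqref{eq:l1} gives
\[
\av{|d_n^\T H'[n]|}=\av{|d_n^\T H''[n]|}\le C\rho(H)/\sqrt K.
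\]
The matrices of rank at most $3K$ are quadratic in $6K(M+W')$ real parameters. On the event of Lemma~\ref{lem:ball}, we therefore have $\|H'[n]\|\le C\rho(H)/\sqrt K$ on $98\%$ of the indices. By Parseval and Markov, $\|H''[n]\|\le10\rho(H)/\sqrt K$ on $99\%$ of them. \qed

\subsection{Proof of Lemma \ref{lem:remez}}
Let $h=\lfloor|J'|/s\rfloor\ge|J|/(4s)$. Taking every $h$th element of $J'$ gives nodes $\zeta_1,\dots,\zeta_s$ among the $z_n$, with
\[
|\zeta_j-\zeta_l|\ge\frac{4h}{\Omega}\min(|j-l|,s-|j-l|)\ge\frac{|J|}{2\pi\Omega}\bigl|e^{2\pi ij/s}-e^{2\pi il/s}\bigr|.
\]
The distances from one $s$th root of unity to the others have product $s$. For $n\in J$ we also have $|z_n-\zeta_l|\le2\pi|J|/\Omega$. So each Lagrange basis polynomial is at most $(4\pi^2)^{s-1}/s$ in modulus on $J$. Lagrange interpolation proves the claim. \qed

\subsection{Proof of Lemma \ref{lem:gain}}
Fewer than $W$ of the $Y[n]$ vanish. Hence $\av{a[n]\overline{b[n]}\,\|Y[n]\|}$ is an inner product on the scalar polynomials of degree less than $W$. Take an orthonormal basis $e_1,\dots,e_W$, and set $q=(3W)^{-1}\sum_j|e_j|^2$ on the unit circle. The average in the statement is then $1/3$.

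The number $3Wq[n]$ is the maximum of $|a[n]|^2$ over polynomials $a$ of unit norm, so it is positive. For such an $a$, the polynomial $a^2Y$ has fewer than $3W$ coefficients. Each has norm at most $\av{|a[n]|^2\|Y[n]\|}=1$. Therefore $|a[n]|^2\|Y[n]\|\le3W$ for every $n$. \qed

\subsection{Proof of Lemma \ref{lem:ball}}
For $s>0$, let $\chi_n(\xi,s)$ be the indicator that $|d_n^\T h_n(\xi)|^2-s^2>0$. Warren's theorem \cite{War} says that $l\ge k$ real polynomials of degree at most $4$ in $k$ variables have at most $(16el/k)^k$ strict sign patterns. Slightly increasing $s$ removes any zeros without changing $\chi$. So, for fixed signs, the vector $(\chi_n)_{n\in J}$ takes at most $(16e|J|/(m+1))^{m+1}$ values.

Symmetrization and the maximal inequality for finitely many Rademacher sums give
\[
\E\sup_{\xi,s}|\av{\chi_n-\E\chi_n}_J|\le C\sqrt{(m/|J|)\log(|J|/m)}.
\]
By the bounded differences inequality, the supremum is at most $10^{-3}$ with probability at least $1-e^{-c|J|}$.

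Since $\E|d_n^\T h|^4\le3\|h\|^4$, the Paley--Zygmund inequality gives $\E\chi_n\ge3/16$ whenever $\|h_n(\xi)\|>2s$. Take $s>1000\av{|d_n^\T h_n(\xi)|}_J$. Markov's inequality gives $\av{\chi_n}_J\le10^{-3}$. So the fraction of indices with $\|h_n(\xi)\|>2s$ is at most $\frac{16}3\cdot2\cdot10^{-3}<0.02$. Now let $s$ decrease to its lower limit. \qed

\section{Proof of Theorem \ref{thm:upper}: Exact recovery by the nuclear norm}\label{sec:p2}

Let $X=U\Sigma V^*$ and $v_n=\|V^*f_n\|$. For $H\in\C^{M\times W}$, put $Z=U^*H$ and $H_\perp=H-UZ$. We will choose positive weights $w_n\ge v_n$. Lemmas~\ref{lem:bulk} and~\ref{lem:rare} then show that, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:goal}
\Lambda(H):=\av{w_n\|H[n]\|}\le\tfrac14\|H_\perp\|_*\qquad\text{whenever }\cA(H)=0.
\end{equation}
Since $HV=\av{H[n]f_n^*V}$, we have $\|HV\|_*\le\Lambda(H)$. So \eqref{eq:subgrad} gives
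\[
\|X+H\|_*-\|X\|_*\ge\|H_\perp\|_*-2\|HV\|_*\ge\tfrac12\|H_\perp\|_*.
\]
By \eqref{eq:goal}, $H_\perp=0$ forces $H=0$. This proves uniqueness.

For (a), take $t=\beta\log(MW)$ and use $W^{C/L}\le e$ and $\mu^2R\le W$. The case $MW=1$ is trivial.

For (b), take $t=5$, and put $\nu=\mu^2RM/W$ and $x=\nu^{-1}\log W$. If $\Omega\ge C'\Omega_\star$, then $L\ge cC'\nu\sqrt{e+x}$ and $W^{C/L}\le(e+x)^{C/C'}$. For large $C'$, these imply \eqref{eq:hyp}.

\subsection{The weights}
Let $\varphi(j)=L^{-1}(1+|j|/L)^{-2}$ on $\Z_\Omega$, and let $*$ denote cyclic convolution. Directly from the definition,
\[
\sum_j\varphi(j)\le C,\qquad\varphi*\varphi\le C\varphi,\qquad\varphi(j)\varphi(l)\le\varphi(j+l)/L.
\]
The de la Vall\'ee Poussin kernel $\psi(j)=\Omega^{-1}(2F_{2W}-F_W)(\theta_j)$ reproduces polynomials of degree less than $W$. For $|\theta|\le\pi$ we have $F_a(\theta)+a^{-1}|F_a'(\theta)|\le Ca(1+a|\theta|)^{-2}$. Hence every such vector polynomial $Z$ satisfies
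\begin{equation}\label{eq:reprod}
Z[m]=\sum_n\psi(m-n)Z[n],\qquad|\psi|\le C\varphi,\qquad\|Z^{(r)}(z_m)\|\le(CW)^r(\varphi*\|Z\|)_m\quad(r\ge1).
\end{equation}
Here $\|Z\|$ denotes the sequence $\|Z[n]\|$. The last bound follows by differentiating the reproducing formula once and then iterating, using $\varphi*\varphi\le C\varphi$.

Applying \eqref{eq:reprod} to $V^*$, we can take $w=C\varphi*v\ge v$. Since $\av{v_n^2}=R$,
\begin{equation}\label{eq:w}
\av{w_n^2}\le CR,\qquad\max_nw_n^2\le C\mu^2R,\qquad\varphi*w\le Cw,\qquad\varphi(m-n)w_n\le w_m/L.
\end{equation}
Let $\|\cdot\|_s$ be the $L^s$ norm for the probability measure proportional to $w_n^2$. The operator $Tb=\varphi*(wb)/w$ has norm at most $C$ on $L^1$ and on $L^\infty$, and hence on every $L^s$. It satisfies $\av{wb\,(\varphi*x)}=\av{w\,(Tb)\,x}$.

With absolute constants $C_4,\gamma>0$ chosen below, define
\[
\cB=\{b\ge0:\ \|b\|_\infty\le W^{C_4/L},\ \|b\|_4\le e^{-\gamma L}\},\qquad\Pi(Z)=\sup_{b\in\cB}\av{w_nb_n\|Z[n]\|}.
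\]
The seminorm $\Pi$ measures how much of $Z$ can lie on the rare stretches where the signs behave badly.

\subsection{Main lemmas for Theorem \ref{thm:upper}}
All three lemmas assume \eqref{eq:hyp}. The first two together give \eqref{eq:goal}.

\begin{lem}\label{lem:bulk}
With probability at least $1-e^{-t}/2$, every $H$ with $\cA(H)=0$ satisfies $\Lambda(H)\le\max\{\frac14\|H_\perp\|_*,\,100\,\Pi(Z)\}$.
\end{lem}

\begin{lem}\label{lem:rare}
With probability at least $1-e^{-t}/2$, every $H$ with $\cA(H)=0$ satisfies $\Pi(Z)\le\|H_\perp\|_*/400$.
\end{lem}

\begin{lem}\label{lem:local}
Fix an absolute constant $\eta>0$. Let $m\in\Z_\Omega$, and let $1\le j\le W$ be an integer. With probability at least $1-2e^{-cjL}$, every $Z\in\C^{R\times W}$ satisfies
\begin{equation}\label{eq:local}
\|Z[m]\|\le e^{C_5j}\,(\varphi*|\cA(UZ)|)_m+\eta\,(\varphi*\|Z\|)_m.
\end{equation}
\end{lem}

\subsection{Proof of Lemma \ref{lem:bulk}}
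Let $\epsilon=1/100$ and $\mathcal H=\{H:\Lambda(H)\le1,\ \|H_\perp\|_*\le4,\ \Pi(Z)\le\epsilon\}$. Define
\[
\Delta=\sup_{H\in\mathcal H}\av{w_n(\E|\re d_n^\T H[n]|-|\re d_n^\T H[n]|)},\qquad S=\sup_{H\in\mathcal H}|\av{w_nd_n^\T H[n]}|.
\]
If the conclusion fails, some $H\in\mathcal H$ has $\cA(H)=0$ and $\Lambda(H)=1$. After replacing $H$ by $iH$ if necessary, $\av{w_n\|\re H[n]\|}\ge1/2$. Since $\E|d_n^\T h|\ge\|h\|/\sqrt3$, this forces $\Delta>1/4$.

The symmetrization and contraction inequalities \cite[Lemma 6.3 and Theorem 4.12]{LT} give $\E\Phi(\Delta)\le\E\Phi(4S)$ for every convex nondecreasing $\Phi\ge0$. The auxiliary signs are absorbed by the symmetry of the $d_n$. Taking $\Phi(x)=(x-1/8)_+$, we see that the failure probability is at most $32\,\E(S-1/32)_+$.

Put $G=\av{w_nf_nd_n^\T}$ and $g_m=\sum_n\psi(n-m)w_nU^\T d_n$. By \eqref{eq:reprod},
\[
\av{w_nd_n^\T H[n]}=\tr(H_\perp G)+\av{g_m^\T Z[m]}.
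\]
By \eqref{eq:w}, $\sum_n|\psi(n-m)|^2w_n^2\le Cw_m^2/L$. So $\|g_m\|/w_m$ is convex and $CL^{-1/2}$-Lipschitz in $\D$, and its mean is at most $C\sqrt{R/L}\le\epsilon/2$. For $b_m=(\|g_m\|/w_m-\epsilon)_+$, Proposition~\ref{prop:conc}(a) gives
\[
\Prob\{b_m>u\}\le e^{-c_1L(1+u^2)}\qquad(u\ge0).
\]
Choose $C_4=1/c_1$ and $\gamma=c_1/8$. Put $\Gamma=W^{C_4/L}$ and $\zeta=\max\{\|b\|_\infty/\Gamma,\ e^{\gamma L}\|b\|_4\}$. Then $b\in\zeta\cB$, so
\[
S\le4\|G\|+\epsilon+\epsilon\zeta.
\]
Since $c_1L\Gamma^2\ge2\log W$,
\[
\E(\zeta-1)_+\le\Omega\int_\Gamma^\infty e^{-c_1L(1+u^2)}\,du+e^{4\gamma L}\max_m\E b_m^4\le Ce^{-cL}.
\]
By Proposition~\ref{prop:conc}(b) and \eqref{eq:w}, with probability at least $1-e^{-u}$,
\[
\|G\|\le C\sqrt{R/L}+C\sqrt{\mu^2R(M+u)/\Omega}.
\]
Under \eqref{eq:hyp}, integrating this tail gives $\E(\|G\|-\epsilon/4)_+\le e^{-t-10}$. As $3\epsilon<1/32$, the failure probability is at most $128e^{-t-10}+Ce^{-cL}\le e^{-t}/2$. \qed

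\subsection{Proof of Lemma \ref{lem:rare}}
Let $j_*=\max\{1,\lceil C\log W/L\rceil\}\le W$, with $C$ large. By a union bound, \eqref{eq:local} holds with $j=j_*$ for all $m$, except with probability $2Le^{-cL/2}$.

Let $j_m$ be the least $j\le j_*$ for which \eqref{eq:local} holds for all $Z$, or $j_*$ if there is none. Put $A_m=e^{C_5j_m}$. Then $\|A\|_\infty\le CW^{C/L}$. Since $\Prob\{j_m>j\}\le2e^{-cjL}$ and $L$ is large, $\E A_m^{12}\le C$. So $\|A\|_{12}\le e^{\gamma L/2}$, except with probability $Ce^{-6\gamma L}$.

On these events, multiply \eqref{eq:local} by $w_mb_m$, where $b\in\cB$, and average:
\[
\av{wb\|Z\|}\le\av{w\,T(Ab)\,|\cA(UZ)|}+\eta\av{w\,(Tb)\|Z\|}.
\]
We have $Tb\in C\cB$, with $C$ depending only on the norms of $T$. Fix $\eta$ so that the last term is at most $\Pi(Z)/2$. By H\"older's inequality, $T(Ab)$ lies in the deterministic set
\[
\cB'=\{b'\ge0:\ \|b'\|_\infty\le CW^{C/L},\ \|b'\|_3\le Ce^{-\gamma L/2}\}.
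\]

Define $\cN(x)=\sup_{b'\in\cB'}\av{|w_nb'_nx_n|^2}^{1/2}$. If $\cA(H)=0$, then $\cA(UZ)=-\cA(H_\perp)$. Expand $H_\perp$ in its SVD, and apply Cauchy--Schwarz and Parseval to each term. This gives
\[
\Pi(Z)\le2\|H_\perp\|_*\sup_{\|a\|=1}\cN(\D a).
\]
By H\"older's inequality and \eqref{eq:w},
\[
\cN(x)\le C\sqrt R\,e^{-\gamma L/2}\|x\|_6,\qquad\cN(x)\le CW^{C/L}\sqrt{\mu^2R/\Omega}\,\|x\|.
\]
Khintchine's inequality gives $\E\|\D a\|_6\le C$. By Proposition~\ref{prop:conc}(b), with probability at least $1-e^{-t}/4$,
\[
\sup_{\|a\|=1}\cN(\D a)\le C\sqrt R\,e^{-\gamma L/2}+CW^{C/L}\sqrt{\mu^2R(M+t)/\Omega}.
\]
Under \eqref{eq:hyp} this is at most $1/800$, and the two earlier exceptional probabilities sum to at most $e^{-t}/4$. \qed

\subsection{Proof of Lemma \ref{lem:local}}
Let $J=\{n:|n-m|\le jL\}$, so that $|J|\ge jL$. Let $s=C_6j$, with a large integer $C_6$. Write $Z(z)=\sum_rh_r(z-z_m)^r$, and let $P$ be the sum of the terms with $r<s$.

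The polynomials $P$ depend linearly on $2Rs$ real parameters. For $L$ a large enough multiple of $C_6R$, Lemma~\ref{lem:ball} applies to the vectors $UP(z_n)$. Combining it with Lemma~\ref{lem:remez} gives
\[
\|Z[m]\|=\|P(z_m)\|\le C\,40^s\av{|d_n^\T UP(z_n)|}_J.
\]
By Proposition~\ref{prop:conc}(b), with probability at least $1-e^{-|J|}$ we also have $\av{|d_n^\T Uh|}_J\le C\|h\|$ for all $h\in\C^R$. On $J$ we have $|z_n-z_m|\le2\pi j/W$. Applying \eqref{eq:reprod} to the omitted Taylor terms, we obtain
\[
\|Z[m]\|\le C\,40^s\av{|\cA(UZ)_n|}_J+C\,40^s\sum_{r\ge s}\frac{(Cj)^r}{r!}\,(\varphi*\|Z\|)_m.
\]
The constants here do not depend on $C_6$. Since $r!\ge(C_6j/e)^r$ for $r\ge s$, the second coefficient is at most $\eta$ when $C_6$ is large. Finally, $\av{x_n}_J\le4j(\varphi*x)_m$ for $x\ge0$. \qed

\section{Proof of Theorem \ref{thm:lower}: Limits of the nuclear norm}\label{sec:p3}

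Let $U$ have orthonormal columns, the first being $u=(e_1+e_2)/\sqrt2$. Suppose that $X=UV^*$ solves \eqref{eq:nn}. Then some subgradient of the nuclear norm at $X$ lies in the range of $\cA^*$. So there is $\lambda\in\C^\Omega$ such that, for all $H\in\C^{M\times W}$ and $Z\in\C^{R\times W}$,
\begin{equation}\label{eq:cert}
|\av{\lambda_nd_n^\T H[n]}|\le\|H\|_*,\qquad\av{\lambda_nd_n^\T UZ[n]}=\tr(VZ).
\end{equation}

First suppose $\Omega<RW$. For each of the finitely many sign patterns, the second condition confines $V$ to a proper subspace of $\C^{W\times R}$. The matrices with orthonormal columns form a connected real-analytic manifold that spans $\C^{W\times R}$. Each proper subspace therefore meets it in a closed nowhere dense set. Choose $V$ outside all these sets and close to $R$ columns of the identity. Its coherence is at most $2$, and recovery fails for every choice of signs.

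From now on $\Omega\ge RW$. We show that, outside an event of probability $o(1)$ as $W\to\infty$, \eqref{eq:cert} forces $\Omega\ge c\delta\Omega_\star$ for a suitable fixed $V$. This proves the theorem.

\subsection{The size of the certificate}
For large $W$ we have $\Omega_\star\le3MW$, so $L\le3c_\delta M$. A sign matrix with $M$ rows and at most $cM$ columns has all singular values in $[\sqrt M/2,2\sqrt M]$ with probability at least $1-2e^{-cM}$ \cite[Theorem 5.39]{Ver}. Since $M\ge W^\delta$, with probability $1-o(1)$ this holds for the columns $(d_n)_{n\in J}$ of every arc $J$ with at most $cM$ indices.

Put $\ell=\lceil L\rceil$ and $\omega_0=\lfloor W/2\rfloor$. Let $\lambda_*$ be the largest Euclidean norm of $\lambda$ on an arc of $\ell$ indices, and let $m$ belong to a maximizing arc. With $a=\lfloor W/8\rfloor$, let
\[
q[n]=z_n^{\omega_0}F_a(\theta_n-\theta_m)/a.
\]
Then $|q[n]|\ge c$ on that arc, and $|q[n]|\le C(1+|n-m|/L)^{-2}$ everywhere. The coefficient vector of $q$ has norm at most $CW^{-1/2}$.

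Test \eqref{eq:cert} on the products of $q$ with unit vectors of $\C^M$. Split the sum into the arc $|n-m|\le A\ell$ and further arcs of at most $\ell$ indices, where $A$ is a large constant. For small $c_\delta$ and large $W$, all these arcs have at most $cM$ indices. Hence
\[
C\Omega W^{-1/2}\ge\Bigl\|\sum_n\lambda_nq[n]d_n\Bigr\|\ge(c-C/A)\sqrt M\,\lambda_*.
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:lambda}
\av{|\lambda_n|}_J\le C\sqrt{\Omega/M}\qquad\text{for every arc $J$ of $\ell$ indices.}
\end{equation}

\subsection{The ensemble and its gaps}
Let $b=\lceil\mu^2R/4\rceil$. Take the first row of $V^*$ to be the polynomial with samples
\[
s[n]=z_n^{\omega_0}F_b(\theta_n)/\|F_b\|_{L^2},\qquad\text{where }\|F_b\|_{L^2}^2=\frac{2b^2+1}{3b}.
\]
Take the other rows to be distinct monomials at unused frequencies. There is room for them because $\mu^2R\le W/2$. The coherence is at most $(3b/2+R-1)/R\le2\mu^2$. Also $|s[n]|\ge c\sqrt b$ when $|\theta_n|\le2/b$, with angles taken in $[-\pi,\pi]$.

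Let $r\ge1$ and $a\ge b$ be integers with $ar\le W/4$, and let $|\theta_m|\le1/b$. Put
\begin{equation}\label{eq:bump}
g[n]=\bigl(F_a(\theta_n-\theta_m)/a\bigr)^r.
\end{equation}
Test the second condition in \eqref{eq:cert} with the matrix $Z$ whose only nonzero row is the first, equal to $z^{\omega_0}g$. Since $g[n]\ge c$ when $|\theta_n-\theta_m|\le1/(a\sqrt r)$,
\begin{equation}\label{eq:test}
\frac{c\sqrt b}{a\sqrt r}\le\av{|s[n]|\,g[n]}\le\av{|\lambda_n|\,|d_n^\T u|\,g[n]}.
\end{equation}
We have $|d_n^\T u|\le\sqrt2$ and $g[n]\le C(1+a|\theta_n-\theta_m|)^{-2}$. This envelope varies by a bounded factor on arcs of $\ell$ indices, and its average is at most $C/a$. By \eqref{eq:lambda}, the right side of \eqref{eq:test} is at most $Ca^{-1}\sqrt{\Omega/M}$. Taking $r=1$, $a=b$ and $m=0$ gives
\begin{equation}\label{eq:coh}
\Omega\ge c\mu^2RM.
\end{equation}
If $\mu^2RM\ge W\log W$, this and $\Omega\ge RW$ finish the proof.

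Otherwise $W/b\ge W^{\delta/2}$ for large $W$. Let $r=\lfloor\delta\log_2W/(200L)\rfloor$, and suppose first that $r\ge1$. Take $a=\lfloor W/(4r)\rfloor$. Call the arc $|\theta_n-\theta_m|\le4\pi/a$ a \emph{gap} if $d_n^\T u=0$ throughout it.

This arc has at most $33rL$ indices, so it is a gap with probability at least $2^{-33rL}\ge W^{-\delta/6}$. There are at least $cW^{\delta/2}/\log W$ disjoint arcs of this kind with $|\theta_m|\le1/b$. With probability $1-o(1)$, one of them is a gap.

Center \eqref{eq:bump} on that gap. Outside it, $F_a/a\le1/16$, so the bound on the right side of \eqref{eq:test} improves by a factor $16^{-(r-1)}$. It follows that $\Omega\ge c\,2^rMb$. Together with \eqref{eq:coh}, which covers $r=0$, this gives
\[
L\ge c\,\nu\,W^{\delta/(200L)},\qquad\nu=\mu^2RM/W.
\]
Either $L\ge\log W$, or $W^{\delta/(200L)}\le C\nu^{-1}\log W$. In both cases
\[
L\ge\frac{c\,\delta\log W}{\log(e+\nu^{-1}\log W)}.
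\]
With \eqref{eq:coh} and $\Omega\ge RW$, we conclude that $\Omega\ge c\delta\Omega_\star$. \qed

\medskip
The function \eqref{eq:bump} also explains why Theorem~\ref{thm:main} is stated for exact samples. Let $M=W$ be large and $L\ge1$ bounded. For any signs, some unit vector $u$ is orthogonal to $W-1$ consecutive $d_n$. Center \eqref{eq:bump} on those indices, with $r=\lfloor(W-1)/(33L)\rfloor$ and $a=\lfloor W/(4r)\rfloor$. The rank-one ensemble $uz^{\omega_0}g$ has Frobenius norm at least $W^{-1/2}$, but all its samples are at most $\sqrt W\,16^{-r}$. No decoder can distinguish it from zero in the presence of noise of that exponentially small size.

\end{document}
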